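\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\inhom}{{\mathcal H}{\it om}}
\newcommand{\inend}{{\mathcal E}{\it nd}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\newcommand{\intor}{{\mathcal T}\!{\it or}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Unobstructed components and smooth boundary divisors]{Unobstructed components and smooth boundary divisors in the moduli of rank 2 sheaves on $\PP^3$}
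\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM(n)$ be the Gieseker--Maruyama scheme of semistable rank $2$ sheaves on $\PP^3$ with $c_1=c_3=0$ and $c_2=n$. For every $n$, we describe in terms of vector bundles the components of $\cM(n)$ that are generically smooth of the expected dimension $8n-3$. The general sheaf of such a component is a bundle, or an elementary transform of a bundle along disjoint smooth rational curves and primitive multiple elliptic curves. The components lying over unobstructed families of stable bundles are counted by an explicit infinite product.

We also prove that a divisor of non locally free sheaves in the boundary of a component of bundles comes from a single smooth rational curve, provided that its general sheaf and the double dual of that sheaf are unobstructed. Jardim, Markushevich and Tikhomirov expected this for instanton sheaves.
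\end{abstract}
\maketitle

\section{Introduction}

A rank $2$ sheaf $F$ on $\PP^3$ with $c_1(F)=0$ and $c_2(F)=n$ will be called \emph{unobstructed} if it is stable and $\Ext^2(F,F)=0$. Since
\begin{equation}\label{chi}
\sum_p(-1)^p\dim\Ext^p(F,F)=4-8n,
\end{equation}
a stable sheaf is unobstructed exactly when the Gieseker--Maruyama moduli scheme is smooth of dimension $8n-3$ at $[F]$. We write $\cM(n,k)$ for this scheme when $c_3=k$, and set $\cM(n)=\cM(n,0)$. An irreducible component is called unobstructed if its general point is.

The basic examples come from \emph{instanton sheaves}, the torsion free sheaves as above for which $H^0(F(-1))$, $H^1(F(-2))$, $H^2(F(-2))$ and $H^3(F(-3))$ vanish. They form an open subset $\cL(n)\subset\cM(n)$, which contains the space $\cI(n)$ of instanton bundles. The component $\cI^0(n)$ of $\cI(n)$ containing the 't~Hooft bundles is unobstructed \cite{H1}.

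Jardim, Markushevich and Tikhomirov \cite{JMT1} constructed $n$ divisors $\overline{\cD(m,n)}$ in the boundary of $\cI(n)$, using elementary transformations along smooth rational curves of degree $m$. They showed that $\cM(n)$ is generically smooth along these divisors, and expected this property to characterize them. They also found two unobstructed components, in $\cM(3)$ and $\cM(5)$, whose general sheaves are singular along elliptic curves. Many more components of non locally free sheaves have since been constructed \cite{JMT2,IT,I}. Jardim, Maican and Tikhomirov \cite{JMaT} listed the components of $\cL(n)$ for $n\le4$, and showed that there are more than $\frac12n\log n$ of them for large $n$. Perrin \cite{P} related limits of vector bundles to theta-characteristics.

In this paper we prove classification results valid for all $n$. They make no assumption on the singular locus or on the cohomology of the sheaves. Our main result is that \emph{the general sheaf $F$ of any unobstructed component of $\cM(n)$ is an elementary transform of a vector bundle $E$ along a possibly empty disjoint union of smooth rational curves and primitive multiple elliptic curves} (Theorem \ref{components}). The number of rational curves is at most $h^2(\inend E)$. In particular, isolated singularities, singular reduced curves and curves of genus at least $2$ do not occur. The proof also shows that every unobstructed sheaf has $c_3\ge0$.

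Conversely, over an unobstructed component of stable bundles, each choice of degrees and multiplicities of the elliptic curves gives exactly one unobstructed component. Over the spaces $\cI^0(c)$ we obtain $a_n$ components of $\cL(n)$, where
\begin{equation}\label{series}
\sum_{n\ge0}a_nq^n=\frac1{1-q}\prod_{d\ge3}\prod_{\mu\ge1}\frac1{1-q^{d\mu}}
\end{equation}
(Corollary \ref{count}). These numbers grow faster than any polynomial.

Our second result concerns divisors of non locally free sheaves in the closure of a component of bundles. \emph{If the general sheaf $F$ of such a divisor is unobstructed and $\Ext^2(F^{\vee\vee},F^{\vee\vee})=0$, then $F$ is an elementary transform of a vector bundle along one smooth rational curve} (Theorem \ref{boundary}). For instanton sheaves this is the characterization expected in \cite{JMT1}.

The papers \cite{T1,T2} and \cite{JV} state that $\cI(n)=\cI^0(n)$ and that all instanton bundles are unobstructed. Granting these statements, $a_n$ counts all unobstructed components of $\cL(n)$, and the hypothesis on $F^{\vee\vee}$ holds for all instanton sheaves. None of our proofs uses them. We do not classify obstructed components, nor do we decide over which obstructed bundles the rational curves actually occur.

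The main tool is restriction to a quartic surface $S$. It is injective on first order deformations of an unobstructed sheaf. On the other hand, the restrictions of $F^{\vee\vee}$ and of the singular curve move in isotropic families, an idea that goes back to Tyurin \cite{Ty}. Comparing dimensions, we find that $F^{\vee\vee}/F$ must be almost as general as possible at the points of $S$. For this we use the theorem of Ellingsrud--Lehn \cite{EL} and Baranovsky \cite{Ba} on punctual Quot schemes.

The paper is organized as follows. Section 2 proves an inequality for sheaves on multiple curves, and Section 3 draws the first consequences of $\Ext^2(F,F)=0$. In Section 4 we construct the families that appear in the classification. Section 5 contains the dimension count on the quartic, and Section 6 the main theorems.

We work over $\mathbb C$. Rational and elliptic refer to the geometric genus, and $\chi$ denotes the Euler characteristic.

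\section{Sheaves on multiple curves}

Let $A$ be a sheaf of pure dimension $1$ on $\PP^3$, and let $Z_A$ be the subscheme defined by its annihilator. Let $C_i$ be the reduced irreducible components of $Z_A$, with degrees $d_i$ and normalizations $f_i:\widetilde C_i\to\PP^3$ of genus $g_i$. We write $\mu_i(A)$ for the length of $A$ at the generic point $\eta_i$ of $C_i$. Let $N_i$ be the quotient of $f_i^*T_{\PP^3}/T_{\widetilde C_i}$ by its torsion. There is a natural injection
\begin{equation}\label{detN}
\det N_i\hookrightarrow\omega_{\widetilde C_i}(4),
\end{equation}
which is bijective wherever $f_i$ is an immersion.

Set $A^D=\inext^2(A,\omega_{\PP^3})$. If $A$ is a module on a Cohen--Macaulay curve $Z$, then $A^D=\inhom(A,\omega_Z)$. The space $H^p(A^D)$ is dual to $H^{1-p}(A)$.

We say that $A$ is \emph{curvilinear along $C_i$} if its stalk at $\eta_i$ is isomorphic to $\cO_{\eta_i}/(x,y^{\mu_i})$ for some regular parameters $x,y$. It is \emph{generically curvilinear} if this holds for all $i$. This property passes to subsheaves, pure quotients and duals. For such a sheaf, $f_i^*A/\text{torsion}$ is a line bundle, and we denote its degree by $l_i(A)$. If $\mu_i\ge2$, then $dx$ determines a line subbundle of $N_i^\vee$. We denote the quotient by $M_i$ and its degree by $m_i$.

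A \emph{primitive} structure of multiplicity $\mu$ on a smooth curve $C$ is a subscheme $Z$ whose ideal is locally $(x,y^\mu)$, where $I_C=(x,y)$; see \cite{BF}. We will use two kinds of \emph{blocks}:
\begin{itemize}
\item a \emph{rational block} is a sheaf $L(2)$, where $L$ is the line bundle of degree $-1$ on a smooth rational curve;
\item an \emph{elliptic block} is an invertible sheaf $Q$ on a primitive structure of multiplicity $\mu\ge1$ on a smooth elliptic curve $C$, such that $L=Q(-2)|_C$ has degree $0$ and, if $\mu\ge2$, the line bundle $M$ has degree $0$.
\end{itemize}

\begin{lemma}\label{invertible}
A generically curvilinear sheaf $A$ contains an invertible $\cO_{Z_A}$-submodule $G$ of finite colength with $\deg f_i^*G=l_i(A)$ for all $i$. Consequently,
$$\chi(G\otimes A')=\chi(A')+\sum_i\mu_i(A')\,l_i(A)$$
for every pure $1$-dimensional $\cO_{Z_A}$-module $A'$.
\end{lemma}

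\begin{proof}
The sheaf $A$ is invertible on $Z_A$ outside a finite set. For $p$ in this set, choose $a\in A_p$ whose image generates each $f_i^*A/\text{torsion}$ at every point over $p$. This only requires $a$ to avoid finitely many proper subspaces. By Nakayama's Lemma, $a$ generates $A$ in a punctured neighborhood of $p$, and by purity $\cO a\simeq\cO_{Z_A}$ near $p$. Replacing $A$ by $\cO a$ near each such point gives $G$. The formula is Riemann--Roch.
\end{proof}

We denote by $A^{[2]}$ the quotient of $A\otimes A$ by its maximal $0$-dimensional subsheaf.

\begin{lemma}\label{square}
Let $\theta$ be generically curvilinear, with $H^0(\theta^{[2]})=0$. Write $\mu_i=\mu_i(\theta)$ and $l_i=l_i(\theta)$.
\begin{itemize}
\item[(i)] Every subsheaf $\theta'\subset\theta$ satisfies $\chi(\theta')\le-\sum\mu_i(\theta')\,l_i$.
\item[(ii)] If $\chi(\theta)=0$ and all $l_i\ge0$, then $\Hom(\theta,\theta^D)=0$.
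\item[(iii)] There is a subsheaf $\theta'\subset\theta$, supported on the rational components, such that
$$2\chi(\theta)\le2\chi(\theta')-\sum_{g_i\ge1}\mu_i(g_i-1).$$
\end{itemize}
\end{lemma}

\begin{proof}
Take $G\subset\theta$ as in Lemma \ref{invertible}. The map $G\otimes\theta'\to\theta^{[2]}$ is injective at the generic points, hence injective. So $H^0(G\otimes\theta')=0$, which gives (i).

In (ii) we have in addition $\chi(G\otimes\theta)\ge0$. Thus $H^1(G\otimes\theta)=0$, and dually $\Hom(G,\theta^D)=0$. Since $\theta/G$ has finite length and $\theta^D$ is pure, (ii) follows.

For (iii), put $Z=Z_\theta$ and $J=(\theta^{[2]})^D$, so that $H^1(J)=0$. Consider the subsheaves $J'\subset J$ such that $H^1(J')=0$ and $J/J'$ is supported on the rational components. Choose one with $\sum\mu_i(J')$ minimal. If $J'=0$, all components are rational and we take $\theta'=\theta$.

Otherwise, let $C_i$ be a component of the support of $J'$. The map
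$$J'\to f_{i*}(f_i^*J'/\text{torsion})$$
has a cokernel of finite length, so its target has no $H^1$. Hence $l_i(J')\ge g_i-1$. If $l_i(J')=-1$, then $C_i$ is rational and the image of this map has no sections. Its kernel then has no $H^1$, which contradicts minimality. Therefore
\begin{equation}\label{top}
l_i(J')\ge\max(0,g_i-1).
\end{equation}

Take $G'\subset J'$ as in Lemma \ref{invertible}. Evaluation gives a pairing $G'\otimes\theta\otimes\theta\to\omega_Z$. It is symmetric in the last two factors, since it is so at the generic points. Let $\theta'$ be the kernel of $\theta\to\inhom(G'\otimes\theta,\omega_Z)$. Then $\bar\theta=\theta/\theta'$ is a pure $\cO_{Z_{J'}}$-module.

At $\eta_i$ we have $J'=y^eJ$ for some $e$, with $e=0$ if $g_i\ge1$. There the pairing is $(u,v)\mapsto y^euv$ on $\cO_{\eta_i}/(x,y^{\mu_i})$. Hence $\theta'$ is supported on the rational components, and the induced map $G'\otimes\bar\theta\to\bar\theta^D$ is injective with a cokernel of finite length. We obtain
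$$\chi(\bar\theta)+\sum_i\mu_i(\bar\theta)\,l_i(J')\le\chi(\bar\theta^D)=-\chi(\bar\theta),$$
and (iii) follows from \eqref{top}.
\end{proof}

\section{The singular scheme of an unobstructed sheaf}

Let $F$ be a stable sheaf in $\cM(n,k)$. From now on we write
\begin{equation}\label{basic}
0\to F\to E\xrightarrow{\ \varphi\ }Q\to0,\qquad E=F^{\vee\vee},\qquad\theta=Q(-2).
\end{equation}
The sheaf $E$ is reflexive and $\mu$-semistable. By \cite[Proposition 2.6]{H2}, $c_3(E)\ge0$, with equality if and only if $E$ is locally free. Since $\chi(F(-2))=c_3(F)/2$, and likewise for $E$, we have
\begin{equation}\label{c3}
c_3(F)=c_3(E)-2\chi(\theta).
\end{equation}
The symbols $C_i,d_i,g_i,\mu_i,l_i,m_i$ will refer to $\theta$. We set $c=c_2(E)$ and $d=\sum\mu_id_i$, so that $n=c+d$.

\begin{lemma}\label{vanishing}
If $F$ is unobstructed, then $\Hom(F,Q(-4))=0$, and $Q$ is zero or pure of dimension $1$. If moreover $\theta$ is generically curvilinear, then $H^0(\theta^{[2]})=0$.
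\end{lemma}

\begin{proof}
Serre duality gives $\Ext^1(F,F(-4))=0$, and semistability gives $\Hom(F,E(-4))=0$. The first claim now follows from \eqref{basic}. It implies the second, because $F$ surjects onto the skyscraper sheaf of any point.

Let $\langle\ ,\ \rangle$ be the skew form on $E$ given by $\det E\simeq\cO$. Consider the map
$$E\otimes E\to\inhom(F,Q),\qquad e\otimes e'\mapsto\langle e,-\rangle\,\varphi(e').$$
At $\eta_i$ there is a basis of $E$ with $F=(x,y^{\mu_i})e_1\oplus\cO e_2$, and we see that the map factors through an injection of $Q\otimes Q$. Since $\inhom(F,Q)$ is pure, we get an injection $\theta^{[2]}\hookrightarrow\inhom(F,Q(-4))$.
\end{proof}

\begin{lemma}\label{layers}
Let $F$ be unobstructed and $\theta$ generically curvilinear. Suppose that $C_i$ is smooth, that $g_i\le1$, and that either $\mu_i=1$ or $m_i\ge1-g_i$. Then every nonzero subsheaf $A\subset\theta$ supported on $C_i$ has $\chi(A)\le0$. If $\chi(A)=0$, then $A(2)$ is a block.
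\end{lemma}

\begin{proof}
We drop the index $i$ and use the filtration of \cite{BF}. Let $A_j\subset A$ be the preimage of the maximal $0$-dimensional subsheaf of $A/I_C^jA$. The nonzero layers $A_j/A_{j+1}$ are line bundles on $C$. Between consecutive layers, multiplication induces nonzero maps
\begin{equation}\label{mult}
M\otimes A_j/A_{j+1}\to A_{j+1}/A_{j+2}.
\end{equation}
So the degrees of the layers are nondecreasing. The last layer is a line bundle $\Sigma\subset\theta$, of degree $s$, say. We claim that $2s\le g-1$.

If $\mu=1$, then $\Sigma^2\subset\theta^{[2]}$ has no sections, and the claim follows.

Let $\mu\ge2$. Define $Q_1,Q_2\subset Q$ in the same way as $A_1,A_2$. The line bundles $\Lambda=Q/Q_1$ and $\Lambda'=Q_1/Q_2$ satisfy $\deg\Lambda'\ge\deg\Lambda+m$. Put $F_1=\ker(E\to\Lambda)$. Both $E$ and $F_1$ have homological dimension at most $1$. The sheaf $\intor_1(E,\cO_C)$ is then torsion free on $C$ with finite support, so it vanishes. Thus
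$$\intor_1(F_1,\cO_C)\simeq\intor_2(\Lambda,\cO_C)\simeq\Lambda\otimes\det N^\vee.$$
As $c_1(F_1)=0$, the rank $3$ sheaf $F_1|_C$ has degree $\deg\Lambda-\deg N$.

Let $V$ be the kernel of $F_1|_C\twoheadrightarrow\Lambda'$, modulo torsion. It has rank $2$ and degree at most $-\deg N-m$. Generically it is spanned by $xe_1$ and $e_2$, so $F\to V$ is surjective at the generic point of $C$. Hence
$$\Hom(V,\Sigma(-2))\subset\Hom(F,Q(-4))=0.$$
Since $\deg N=4\deg C+2g-2$, Riemann--Roch gives
$$0\ge\chi(V^\vee\otimes\Sigma(-2))\ge2s+m.$$
This proves the claim.

As $g\le1$ and $s$ is an integer, we get $s\le g-1$. So every layer has $\chi\le0$. If $\chi(A)=0$, all layers have degree $g-1$. If there is only one, $A(2)$ is a block. Otherwise $m=0$, $g=1$, and the maps \eqref{mult} are isomorphisms. Then $A_j=I_C^jA$, so $A$ is invertible on $Z_A$, and $I_C/(I_C^2+I_{Z_A})\simeq M$. It follows that $Z_A$ is locally a divisor on a smooth surface, hence primitive.
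\end{proof}

The next lemma is a weak form of the self-duality studied by Perrin \cite{P}. We include a proof.

\begin{lemma}\label{limit}
Suppose that $E$ is locally free, that $Q$ is pure of dimension $1$, and that $F$ is a flat limit of vector bundles. Let $\theta_0$ be the part of $\theta$ on a connected component of its support. Then $\Hom(\theta_0,\theta_0^D)\ne0$.
\end{lemma}

\begin{proof}
Let $\mathbf F$ be a flat family over the germ of a smooth curve with parameter $t$, whose special fiber is $F$ and whose other fibers are locally free. Then $\mathbf F$ has homological dimension $1$ and is locally free outside codimension $3$. So it is reflexive, and $\mathbf F^\vee\simeq\mathbf F$.

Put $\mathbf T=\inext^1(\mathbf F,\cO)$, on which $t$ is nilpotent. Applying $\inhom(\mathbf F,-)$ to the sequence $0\to\cO\xrightarrow{t}\cO\to\cO_{\PP^3}\to0$, we obtain
$$0\to F\to E\to\mathbf T\xrightarrow{\ t\ }\mathbf T\to\inext^1(F,\cO_{\PP^3})\to0.$$
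Replace $\mathbf T$ by its part on the given connected component. Then $\ker t\simeq\theta_0(2)$ and $\mathbf T/t\mathbf T\simeq\theta_0^D(2)$.

Let $e\ge0$ be maximal with $\ker t\subset t^e\mathbf T$. Induction on $j$ gives $\ker t^j\subset t^{e+1-j}\mathbf T$ for $j\le e$. In particular $\ker t^e\subset t\mathbf T$. So division by $t^e$ is a well defined map $t^e\mathbf T\to\mathbf T/t\mathbf T$, with kernel $t^{e+1}\mathbf T$. By the choice of $e$, its restriction to $\ker t$ is nonzero.
\end{proof}

\section{Elementary transformations along blocks}

We call a sheaf $F$ as in \eqref{basic} \emph{standard} if $E$ is locally free and $Q$ is a direct sum of blocks with disjoint supports. We allow $Q=0$. The \emph{type} $\tau$ of $F$ is the unordered list of the triples $(g_i,d_i,\mu_i)$. We write $|\tau|=\sum\mu_id_i$, and denote by $r$ the number of rational blocks. The tuples of disjoint smooth curves with genera $g_i$ and degrees $d_i$ form an irreducible variety $\cH_\tau$ of dimension $4\sum d_i$.

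\begin{proposition}\label{parameters}
Consider a family of $\mu$-semistable rank $2$ bundles $E$ with $c_1=0$ over an irreducible variety $B$. Their quotients $Q$ of type $\tau$, with numbered blocks, are parametrized by a nonempty irreducible variety $T$. It is smooth over $B$ of relative dimension $8|\tau|-r$.
\end{proposition}

\begin{proof}
We construct $T$ as a smooth variety over $B\times\cH_\tau$. The blocks are chosen independently, so we treat one block, on a curve $C$ of degree $e$ and genus $g$. We build the sheaves $F_j=\ker(E\to Q/I_C^jQ)$ one at a time.

The sheaf $F_1$ is given by a quotient line bundle $\Lambda=L(2)$ of $E|_C$ with $\deg L=g-1$. Since $H^1(\Lambda^2)=0$, the space of these quotients is smooth over the base, of relative dimension $h^0(\Lambda^2)=4e+g-1$. We have an exact sequence
\begin{equation}\label{F1}
0\to N^\vee\otimes\Lambda\to F_1|_C\to\Lambda^{-1}\to0.
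\end{equation}

Now let $g=1$ and $\mu\ge2$. To give $F_2$, we first choose a quotient $N^\vee\to M$ of degree $0$. This is a smooth choice of dimension $h^0(M^2(4))=4e$. We then extend $N^\vee\otimes\Lambda\to M\otimes\Lambda$ to $F_1|_C$. As $H^1(M\otimes\Lambda^2)=0$, the extensions form an affine space of dimension $4e$. The kernel $V$ of the resulting map fits into
\begin{equation}\label{V}
0\to M^{-1}\otimes L(-2)\to V\to L^{-1}(-2)\to0.
\end{equation}

For $j\ge2$ we have locally $F_j=(x,y^j)e_1\oplus\cO e_2$, which gives
\begin{equation}\label{Fj}
0\to M^j\otimes\Lambda\to F_j|_C\to V\to0.
\end{equation}
The subbundle is generated by $y^je_1$. Choosing $F_{j+1}$ amounts to choosing a retraction of $F_j|_C$ onto this subbundle. Indeed, a retraction yields a kernel of the same local form, with $x$ and $e_2$ replaced by $x-\alpha y^j$ and $e_2-\beta y^je_1$. By \eqref{V}, the bundle $V^\vee\otimes M^j\otimes\Lambda$ is an extension of two line bundles of degree $4e$. So the retractions form a nonempty affine space of dimension $8e$.

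Adding the $4e$ parameters of $C$, we find $8e\mu$ parameters for an elliptic block and $8e-1$ for a rational one.

A smooth morphism is open, so it remains to show that the general fiber of $T\to B\times\cH_\tau$ is nonempty and irreducible. By the Grauert--M\"ulich Theorem, $E$ is trivial on a general line $\ell$. A one-parameter subgroup of $\mathrm{PGL}_4$ degenerates the embedding of $C$ to a projection $C\to\ell$. Hence $E|_C$ is semistable for general $C$.

For such $C$, the bundle $E^\vee\otimes\Lambda$ is globally generated and has no $H^1$, whatever $L$ is. The same holds for $N\otimes M$, which is a quotient of $M(1)^{\oplus4}$. A general section of either bundle vanishes nowhere. So the quotients $\Lambda$, and likewise the quotients $M$, form a dense open subset of a projective bundle over a component of $\operatorname{Pic}C$. All the remaining choices are affine spaces.
\end{proof}

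Let $\cB$ be an unobstructed component of the moduli space of stable rank $2$ bundles with $c_1=0$ and $c_2=c>0$. For $c=0$ we let $\cB=\cI^0(0)$ consist of the trivial bundle. For $n=c+|\tau|>0$, let $\cS(\cB,\tau)\subset\cM(n)$ be the set of stable standard sheaves of type $\tau$ with $E\in\cB$.

\begin{proposition}\label{existence}
The set $\cS(\cB,\tau)$ is nonempty and irreducible of dimension $8n-3-r$, and its general member $F$ is unobstructed. If $\cB=\cI^0(c)$, then $F$ is an instanton sheaf. If $\tau$ consists of one rational block, then $F$ is a limit of vector bundles.
\end{proposition}

\begin{proof}
Apply Proposition \ref{parameters} to a family over an irreducible variety mapping onto $\cB$. At a general point of $T$, the bundles $L$ and $M$ of each elliptic block are general. The layers $L\otimes M^j$ of $\theta$ therefore have no cohomology, and $F$ is an instanton sheaf whenever $E$ is.

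If $c>0$, then $F$ is $\mu$-stable. If $c=0$, the general $F$ is stable, because every nontrivial rank $2$ instanton sheaf is stable \cite[\S2]{JMaT}. The sheaf $F$ determines $E\to Q$ up to $\operatorname{Aut}E$. Hence the dimension is $(8c-3)+8|\tau|-r$ in both cases.

Since $F$ has homological dimension $1$, the vanishing of $\Ext^2(F,F)$ will follow from that of $H^2(\inend F)$ and $H^1(\inext^1(F,F))$. The map used in Lemma \ref{vanishing} gives
$$0\to\inend F\to\inend E\to Q\otimes Q\to0.$$
The layers of $Q\otimes Q$ have positive degree. So $H^2(\inend F)=H^2(\inend E)=0$ for general $E$.

Next, $\inext^1(F,F)=F\otimes\inext^2(Q,\cO)$. On a block with $\mu=1$, sequence \eqref{F1} gives
\begin{equation}\label{ext1}
0\to N\to\inext^1(F,F)\to\omega_C\otimes L^{-2}\to0.
\end{equation}
The outer terms have no $H^1$ for general $L$. On a block with $\mu\ge2$, the sheaf $\inext^2(Q,\cO)$ is filtered by the line bundles $M^{-j}\otimes L^{-1}(2)$, $0\le j<\mu$. By \eqref{V} and \eqref{Fj}, $\inext^1(F,F)$ is then filtered by quotients of
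$$M^{\mu-j}(4),\qquad M^{-j-1},\qquad M^{-j}\otimes L^{-2}.$$
These have no $H^1$ for general $L$ and $M$. Thus $F$ is unobstructed.

Finally, let $\tau$ be one rational block. The last term of \eqref{ext1} is then $\cO_C$. By the vanishings above, its section $1$ lifts to $\Ext^1(F,F)$, and the lift is tangent to a deformation of $F$ over a smooth curve with parameter $t$. Near a point of $C$, the sheaf $F$ is the cokernel of $(x,y,0):\cO\to\cO^{\oplus3}$. In the deformation the third entry becomes $t$ times a unit. So the nearby sheaves are locally free.
\end{proof}

For instanton bundles, the case of one rational block is the main theorem of \cite{JMT1}. The components found in \cite[\S8]{JMT1} are those with one reduced elliptic block and $(c,d)=(0,3)$ or $(1,4)$.

\section{Restriction to a quartic surface}

In this section $W\subset\cM(n,k)$ is an irreducible subvariety of dimension $8n-3-\varepsilon$, where $\varepsilon\in\{0,1\}$. We assume that its general member is unobstructed and not reflexive.

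We replace $W$ by a smooth irreducible variety, \'etale over a dense open subset of it. We may then assume that all members are unobstructed, that the sequences \eqref{basic} form a flat family, and that the curves $C_i$ have simultaneous normalizations. We may also assume that the numerical invariants used below are constant. Likewise, each of the finitely many constructible properties used below, such as smoothness or disjointness of the $C_i$, holds either everywhere or nowhere on $W$.

Choose a smooth quartic $S$ that is general with respect to one member of $W$, and shrink $W$ again. Then $E$ is locally free along $S$, and $S$ meets $\bigcup C_i$ transversally in $4\delta$ smooth points, where $\delta=\sum d_i$. After an \'etale base change these points can be numbered. We denote restriction to $S$ by a subscript. Since $\Ext^1(F,F(-4))=0$,
\begin{equation}\label{inj}
\End(F_S)=\mathbb C\qquad\text{and}\qquad\Ext^1(F,F)\hookrightarrow\Ext^1_S(F_S,F_S).
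\end{equation}

\begin{lemma}\label{slice}
There are a smooth irreducible variety $R$ and a morphism $R\to W$ with the following properties. Over $R$ the bundles $E_S$ are identified with a fixed bundle $E_0$, the morphism
$$\rho:R\to\Quot(E_0),\qquad F\mapsto[E_0\to Q_S]$$
has finite fibers, and $\dim R\ge8d-\varepsilon$.

Alternatively, we can arrange that the family $E$ itself is constant over $R$, that $\rho$ has finite fibers, and that $\dim R\ge8d-\varepsilon-\dim\Ext^2(E,E)$.
\end{lemma}

\begin{proof}
Let $X=S$ for the first statement and $X=\PP^3$ for the second. Fix $t\gg0$ and put $\nu=h^0(E|_X(t))$. Let $W'\to W$ be the $\mathrm{PGL}_\nu$-bundle of bases of $H^0(E|_X(t))$ up to a scalar. We have a morphism $\psi:W'\to\Quot(\cO_X(-t)^{\oplus\nu})$. The rank of its differential is at most
$$\nu^2-\dim\End(E|_X)+\dim\operatorname{im}\bigl(\Ext^1(E,E)\to\Ext^1_X(E|_X,E|_X)\bigr).$$
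For $X=\PP^3$ this equals $\nu^2+8c-4+\dim\Ext^2(E,E)$, by \eqref{chi} and $\Ext^3(E,E)=0$.

For $X=S$, the two maps in the exact sequence
$$\Ext^1(E,E)\to H^1(\inend E_S)\to\Ext^2(E,E(-4))$$
are Serre dual to each other. So the image of the first has dimension $\frac12h^1(\inend E_S)$. As $S$ is a K3 surface, the bound equals $\nu^2-\frac12\chi(\inend E_S)=\nu^2+8c-4$.

Let $R$ be a small smooth open subset of a reduced component of a nonempty fiber of $\psi$. Since $\dim W'=\nu^2+8n-4-\varepsilon$, the variety $R$ has the required dimension.

Let $v$ be a tangent vector to $R$ with $d\rho(v)=0$. It induces the trivial deformation of $F_S$, so by \eqref{inj} its image in $W$ is zero. Thus $v$ is an infinitesimal change of basis. As $d\psi(v)=0$, it comes from an endomorphism of $E|_X$. As $d\rho(v)=0$, the restriction of this endomorphism to $S$ preserves $F_S$, so it is a scalar. Since $\Hom(E,E(-4))=0$, the endomorphism itself is a scalar in both cases. Hence $v=0$.
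\end{proof}

\begin{proposition}\label{budget}
Let $R$ be as in either part of Lemma \ref{slice}, and assume that $\dim R\ge8d-\varepsilon$. Then $\theta$ is generically curvilinear, and there are integers $a,b\ge0$ with $a+b\le\varepsilon$ and the following properties.
\begin{itemize}
\item[(i)] Let $I$ be a set of indices with $g_i\le1$. The tuples $(C_i)_{i\in I}$ occurring over $R$ form a subset of codimension at most $a$ in the irreducible variety of all tuples of integral curves with these degrees and geometric genera.
\item[(ii)] For each $i$ with $g_i\le1$, set
\begin{align*}
p_i&=\max(0,\,1-g_i-2m_i)&&\text{if $\mu_i\ge2$},\\
q_i&=\max(0,\,g_i-1-2l_i)&&\text{if $E$ is constant and locally free along $C_i$},
\end{align*}
and set these numbers equal to $0$ otherwise. Here ``constant'' means that $R$ comes from the second part of the lemma. Then $\sum(p_i+q_i)\le b$.
\end{itemize}
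\end{proposition}

\begin{proof}
Let $\sigma_i:R\to S^{4d_i}$ record the points of $C_i\cap S$, and put $\sigma=(\sigma_i)$. A tangent vector to $R$ gives a section of $N_i$. Its image under $d\sigma_i$ consists of the values of this section in the spaces $N_i(p)\simeq T_pS$, for $p\in C_i\cap S$.

Let $s$ be the equation of $S$. For $u,v\in H^0(N_i)$, the inclusion \eqref{detN} makes $(u\wedge v)/s$ a rational $1$-form on $\widetilde C_i$, with at most simple poles at these points and no others. The sum of its residues is zero. So the image of $d\sigma_i$ is isotropic for a symplectic form on $\bigoplus_pT_pS$, and $d\sigma_i$ has rank at most $4d_i$.

We can therefore define $a\ge0$ by $\dim\sigma(R)=4\delta-a$. The image of $(\sigma_i)_{i\in I}$ then has dimension at least $4\sum_Id_i-a$. The variety of tuples in (i) has dimension $4\sum_Id_i$, and (i) follows.

Let $\Phi$ be an irreducible component of a nonempty fiber of $\sigma$. For $p\in C_i\cap S$, let $P_p$ be the variety of quotients of $E_0$ of length $\mu_i$ supported at $p$. By \cite[Theorem 1]{EL}, it is irreducible of dimension $2\mu_i-1$. The morphism $\rho$ maps $\Phi$ with finite fibers into $\prod_pP_p$, which has dimension $8d-4\delta$. Let $b$ be the codimension of the image. Since
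$$\dim\Phi\ge(8d-\varepsilon)-(4\delta-a),$$
we have $a+b\le\varepsilon$.

Let $P_p^\circ\subset P_p$ be the dense open set of quotients isomorphic to $\cO_S/(u,v^{\mu_i})$, for some local coordinates $u,v$ at $p$. Suppose that $Q_S$ lies in $P_p^\circ$ at $p$. Then $Q$ is cyclic near $p$, and $Z_Q$ lies on a smooth surface there. So $Q$ is curvilinear along $C_i$. Consequently, if $Q$ were not curvilinear along $C_i$, then $\rho(\Phi)$ would avoid $P_p^\circ$ at all $4d_i$ points of $C_i\cap S$. This would give $b\ge4$, which is impossible. Hence $\theta$ is generically curvilinear. By the general choice of $S$, we may assume that $Q_S$ lies in $\prod_pP_p^\circ$ throughout $W$.

A point of $P_p^\circ$ determines a quotient line of the fiber $E_0(p)$ and, if $\mu_i\ge2$, a tangent line in $T_pS$. This gives a map from $P_p^\circ$ onto $\PP^1$ or $\PP^1\times\PP^1$. Its fibers all have the same dimension, as one sees by changing the local frame and coordinates. So the image of $\Phi$ in the product of all these projective lines has codimension at most $b$.

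Let $g_i\le1$. By \eqref{detN} and the Euler sequence,
$$N_i(-4)\subset N_i^\vee\otimes\omega_{\widetilde C_i}\subset\omega_{\widetilde C_i}(-1)^{\oplus4},$$
so $H^0(N_i(-4))=0$. The tangent vectors to $\Phi$ give sections of $N_i$ vanishing on $S$, and these must be zero. Hence $C_i$ is constant along $\Phi$.

If $\mu_i\ge2$, the $4d_i$ tangent lines on $C_i$ are the fibers of $M_i^\vee\subset N_i$. The tangent space to the space of such subbundles is $H^0(M_i^2\otimes\det N_i)$, and
$$\chi(M_i^2\otimes\det N_i)\le4d_i-(1-g_i-2m_i).$$
If $E$ is constant and locally free along $C_i$, the $4d_i$ quotient lines are the fibers of the quotient $\Lambda_i=f_i^*Q/\text{torsion}$ of the fixed bundle $f_i^*E$. The corresponding tangent space is $H^0(\Lambda_i^2)$, and
$$\chi(\Lambda_i^2)=4d_i-(g_i-1-2l_i).$$
A line bundle on a curve of genus at most $1$ satisfies $h^0\le\max(\chi,1)$. Hence
$$\sum_i\bigl(\min(p_i,3)+\min(q_i,3)\bigr)\le b.$$
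Since $b\le1$, this is (ii).
\end{proof}

\section{Unobstructed components and boundary divisors}

We keep the notation of Section 5 for one more lemma.

\begin{lemma}\label{standard}
In Proposition \ref{budget}, suppose that $a=0$ and that all $p_i=0$. Then
\begin{equation}\label{ineq}
c_3(F)\ge c_3(E)+\sum_{g_i\ge1}\mu_i(g_i-1).
\end{equation}
If $c_3(F)=0$, then $F$ is standard.
\end{lemma}

\begin{proof}
By Proposition \ref{budget}(i), the rational components are smooth and pairwise disjoint. The condition $p_i=0$ means that $\mu_i=1$ or $m_i\ge1-g_i$. By Lemma \ref{layers}, every subsheaf of $\theta$ supported on the rational components has $\chi\le0$. Now \eqref{ineq} follows from \eqref{c3} and Lemma \ref{square}(iii), which applies by Lemma \ref{vanishing}.

Let $c_3(F)=0$. Then $E$ is locally free, $\chi(\theta)=0$, and all $g_i\le1$. Applying Proposition \ref{budget}(i) again, we see that all the $C_i$ are smooth and pairwise disjoint. Thus $\theta=\bigoplus\theta_i$, with $\theta_i$ supported on $C_i$. Lemma \ref{layers} gives $\chi(\theta_i)\le0$ for each $i$. So equality holds for each $i$, and each $\theta_i(2)$ is a block.
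\end{proof}

We can now prove the main results.

\begin{theorem}\label{components}
Every unobstructed sheaf has $c_3\ge0$. The general member $F$ of an unobstructed component of $\cM(n)$ is standard, and it has at most $h^2(\inend F^{\vee\vee})$ rational blocks.
\end{theorem}

\begin{proof}
Let $W$ be an unobstructed component of $\cM(n,k)$. If its general member is reflexive, then $k\ge0$, and for $k=0$ it is locally free. Otherwise, apply the first part of Lemma \ref{slice} and Proposition \ref{budget} with $\varepsilon=0$. We get $a=b=0$. Lemma \ref{standard} then shows that $k\ge0$, and that $F$ is standard if $k=0$.

For the last claim, take $R$ from the second part of Lemma \ref{slice}. It maps with finite fibers to the space of quotients of a fixed bundle $E$ of the given type. By Proposition \ref{parameters},
$$8d-h^2(\inend E)\le\dim R\le8d-r.\qedhere$$
\end{proof}

\begin{corollary}\label{count}
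Let $\cB$ be as in Section 4. The unobstructed components of $\cM(n)$ whose general member has its double dual in $\cB$ are precisely the varieties $\overline{\cS(\cB,\tau)}$, where $\tau$ consists of elliptic blocks and $|\tau|=n-c$. Distinct types give distinct components.

In particular, the number of unobstructed components of $\cL(n)$ whose general member has its double dual in some $\cI^0(c)$ is the coefficient $a_n$ of \eqref{series}.
\end{corollary}

\begin{proof}
By Theorem \ref{components}, such a component lies in some $\overline{\cS(\cB,\tau)}$. By Proposition \ref{existence}, this forces $r=0$ and equality. Conversely, for $r=0$ this variety is irreducible of dimension $8n-3$ and contains an unobstructed sheaf, so it is a component. Its general member determines $c$ and $\tau$. Finally, an elliptic type is a multiset of pairs $(d,\mu)$ with $d\ge3$ and $\mu\ge1$, which gives \eqref{series}.
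\end{proof}

For $n=1,\dots,10$ we find
$$a_n=1,\ 1,\ 2,\ 3,\ 4,\ 7,\ 9,\ 13,\ 19,\ 26.$$
The values $a_3$ and $a_4$ agree with the two components of dimension $21$ and the three of dimension $29$ listed in \cite{JMaT}. The first nonreduced singular scheme in our list is a double plane cubic, for $n=6$. Keeping only the factors with $\mu=1$ gives $a_n\ge p(n)-p(n-2)$, where $p$ is the partition function.

\begin{theorem}\label{boundary}
Let $W\subset\cM(n)$ be an irreducible subvariety of dimension $8n-4$ whose general member $F$ is a non locally free limit of vector bundles. Assume that $F$ is unobstructed and that $E=F^{\vee\vee}$ satisfies $\Ext^2(E,E)=0$. Then $E$ is locally free, and there is an exact sequence
$$0\to F\to E\to L(2)\to0,$$
where $L$ is the line bundle of degree $-1$ on a smooth irreducible rational curve $\Gamma$. If $F$ is an instanton sheaf, then $W\subset\overline{\cD(m,n)}$, where $m=\deg\Gamma$.
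\end{theorem}

\begin{proof}
We apply the second part of Lemma \ref{slice} and Proposition \ref{budget} with $\varepsilon=1$. Thus $E$ is constant over $R$, and $a+b\le1$. Passing through one of the finitely many singular points of $E$ is a condition of codimension $2$ on a rational curve. By Proposition \ref{budget}(i), $E$ is therefore locally free along all rational components.

Suppose that $l_i\ge0$ for every rational component. Lemma \ref{square}(i) and (iii), together with \eqref{c3}, again give \eqref{ineq}. So $E$ is locally free, $\chi(\theta)=0$, and all $g_i\le1$. On an elliptic component, $q_i\le1$ forces $l_i\ge0$ as well. Lemma \ref{square}(ii) now gives $\Hom(\theta,\theta^D)=0$, which contradicts Lemma \ref{limit}.

Hence some rational component has $l_i<0$, that is, $q_i\ge1$. It follows that $b=1$ and $a=0$, and that all $p_j$ and all the other $q_j$ vanish. By Lemma \ref{standard}, $F$ is standard. Each rational block has $q_j=1$, so there is exactly one. An elliptic block $\theta_j(2)$ would satisfy $\Hom(\theta_j,\theta_j^D)=0$ by Lemma \ref{square}(ii), again contradicting Lemma \ref{limit}. This proves the first assertion.

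If $F$ is an instanton sheaf, then $E$ is an instanton bundle, since $L$ has no cohomology. Since $a=0$, the curve $\Gamma$ is general with respect to $E$. So it satisfies the dense open conditions on $N_\Gamma$ and $E|_\Gamma$ that define $\cD(m,n)$ in \cite[\S6]{JMT1}.
\end{proof}

Conversely, Proposition \ref{existence} shows that every $\cB$ and every degree $m\ge1$ give a divisor satisfying the hypotheses of Theorem \ref{boundary}.

\end{document}
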